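\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\Kil}{\mathrm{Kil}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Quantum $V$-Algebras and Their Screened Free Field Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The $V$-algebras are the non-local Poisson algebras obtained from the second
Hamiltonian structure of an $n\times n$ matrix operator of order $m$ by setting
its subleading coefficient to zero. The free field realizations of Bilal and of
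Cheng and Zhang are classical and concern $2\times2$ operators for which this
constraint is abelian. We construct free field realizations of the quantized
$V$-algebras for all $m$ and $n$, and for self-adjoint operators of every even
order and every size. The number of free bosons equals the number of generators.
For irrational $\hbar$ the realization is faithful, and all operator products are
given by integrals of vertex operators and screening currents. For
transcendental $\hbar$ its image is the common kernel of a second set of
screening charges.
\newpage

In 1994 Bilal [1,2] introduced the $V_{(m,n)}$-algebras. They are defined by the
second Poisson bracket of the operator
\begin{equation}\label{L}
L=\partial^m+\sum_{j=0}^{m-1}U_j\partial^j=(\partial+P_1)\cdots(\partial+P_m)
\end{equation}
with $n\times n$ matrix coefficients, reduced by the constraint
\begin{equation}\label{con}
U_{m-1}=0 .
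\end{equation}
Before the reduction the $P_j$ are independent $gl_n$ currents. The constraint is
of second class, and for $n>1$ it makes the brackets non-local. Bilal realized by
free bosons the case $m=n=2$ with the two diagonal entries of $U_0$ equal. At the
end of [2] he left the general case open, suggested that screening integrals might
solve it, and proposed quantization as the next step.

Cheng and Zhang [3] proved that the second bracket decomposes under products and
quotients of matrix pseudodifferential operators ($\Psi$DOs), and under the
factorization
\begin{equation}\label{Lsym}
L=(-1)^kL_1^*L_1,\qquad L_1=(\partial+P_1)\cdots(\partial+P_k)
\end{equation}
of a self-adjoint operator. Here $\partial^*=-\partial$ and
$P^*=\sigma P^T\sigma^{-1}$. We denote the reduced algebra by $V^\sigma_{(2k,n)}$,
and allow $\sigma$ to be symmetric or skew. For $n=2$ and symmetric $\sigma$ they
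assembled a realization from copies of Bilal's example. In this case $U_{m-1}$
takes values in the abelian algebra $so_2$.

De Sole, Kac and Valeri [4,5] later identified $V_{(m,n)}$ with the Dirac
reduction of a rectangular $W$-algebra by its currents. The unreduced algebra has
a quantization with a Miura map and a Wakimoto realization [6--8]. Removing abelian
currents from such an algebra produces parafermions, whose free field description is
well understood [9--11]. For non-abelian currents, screening currents of diagonal
cosets were proposed in [10,12]. Bouwknegt, McCarthy and Pilch [13] described the
state spaces of $G/H$ models by eliminating from a Wakimoto module the fields of a
maximal nilpotent subalgebra of $H$, and a similar reduction is used in [14]. This
is the closest earlier work and we use its idea. As its authors point out in [15],
it did not lead to a full treatment of the correlation functions. These are needed
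here, because the non-locality of a $V$-algebra lies in its operator products. We
know of no published free field realization of the general $V_{(m,n)}$-algebra.

In this paper we first quantize the $V$-algebras by the coset construction, and
check that the deformation is flat and has the non-local bracket as its classical
limit (Theorem 1). We then embed the highest weight fields into vertex operators of
as many free bosons as there are generators (Theorem 2). Thirdly we prove our main
result, that the products of these fields in all channels are screened products of
the vertex operators (Theorem 3). Finally we determine the image (Theorem 4) and
write out the cases (\ref{L}) and (\ref{Lsym}).

\medskip
Let $\fl$ be a direct sum of copies of $gl_n$, one for each $P_j$. Put
$(x|y)=\sum_j\pm\tr x_jy_j$, where the signs have a non-zero sum. They are all
positive for (\ref{L}) and (\ref{Lsym}); negative signs will serve for $\Psi$DOs.
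Let $\fa\subset\fl$ be the diagonal copy of the Lie algebra of the constraint. It is
$gl_n$ for (\ref{L}), and $so_n$ or $sp_n$ for (\ref{Lsym}) according as $\sigma$ is
symmetric or skew. For $\hbar\in\mathbb C\setminus\mathbb Q$ define the invariant
forms
\begin{equation}\label{levels}
\tau=\hbar^{-1}(\cdot|\cdot)-\tfrac12\Kil_{\fl},\qquad
\kappa=\tau|_{\fa}+\tfrac12\Kil_{\fa},
\end{equation}
where $\Kil$ is the Killing form. The form $\kappa$ is non-degenerate. On
$[\fa,\fa]$ it equals $\vartheta^{-1}\Kil_{\fa}$, where $\vartheta$ is irrational
and is a rational function of $\hbar$ vanishing at $0$. If $\fa$ is abelian we put
$\vartheta=\hbar$.

A Cartan subalgebra $\fh$ of $\fa$ contains a matrix $h^\circ$ with distinct
integer eigenvalues. It defines triangular decompositions
$\fa=\fn_-+\fh+\fn$ and $\fl=\fn'_-+\fh'+\fn'$, with $\fn\subset\fn'$ and
$\fh\subset\fh'$. We write $\alpha_i$ and $e_i,h_i,f_i$ for the simple roots and
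the Chevalley generators of $\fa$, and $\langle\cdot,\cdot\rangle$ for the form on
$\fh^*$ dual to $\kappa$. ``Weight'' means $\fh$-weight, and its sign is that of
its value on $h^\circ$. Conformal weight is called ``degree''.

Let $V^\tau(\fl)$ be the affine vertex algebra of level $\tau$, with vacuum $\vac$,
fields $Y(a,z)=\sum a_{(j)}z^{-j-1}$ and translation operator $T$. It contains the
currents $J^x(z)=\sum_\nu x_\nu z^{-\nu-1}$, $x\in\fa$. We write $\fa_{<0}$ for the
span of the modes with $\nu<0$, and similarly for other ranges and subalgebras. We
denote by $W$ either $V^\tau(\fl)$ itself, or the $W$-algebra of a nilpotent
element with $n$ Jordan blocks of size $m$ in a Lie algebra $\mathfrak g$. Here
$\mathfrak g=gl_{mn}$ for (\ref{L}), and for (\ref{Lsym}) $\mathfrak g=sp_{2kn}$ or
$so_{2kn}$ according as $\sigma$ is symmetric or skew.

We use the following standard facts [6--8]. The quantum Miura map embeds $W$ in
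$V^\tau(\fl)$, and $W$ is freely generated by $\dim\fl$ fields, among which are the
$J^x$. Let $R$ be the ring of rational functions of $\hbar$ regular at $0$.
Writing the generators in terms of the $\hbar P_j$, one obtains a form $W_R$, free
over $R$, such that $W^{\rm cl}=W_R/\hbar W_R$ is the corresponding classical
algebra. The products $a_{(j)}a'$, $j\ge0$, are divisible by $\hbar$, and the
quotients reduce to the coefficients $\{a_{(j)}a'\}$ of the Poisson bracket.

For $\mathfrak g=gl_{mn}$, $W^{\rm cl}$ is the algebra of the coefficients of
(\ref{L}) with the second bracket [4,5]. In the other two cases the
Drinfeld--Sokolov gauge slice is a subspace of that of $gl_{2kn}$. So $W^{\rm cl}$
is still generated by the coefficients of $L$, whose Miura form is now
(\ref{Lsym}). Its bracket is that of [3, Theorem 3], up to normalization. In all
cases (\ref{con}) reads $J=0$. The classical $V$-algebra $\cV^{\rm cl}$ is the
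quotient of $W^{\rm cl}$ by the differential ideal of the currents, with the Dirac
bracket.

To impose the constraint on the quantum algebra we need a projector. We consider
modules $M$ over the currents $J^x$ with the following properties. The degrees are
non-negative integers, up to a common shift. The algebra $\fh$ acts semisimply, with
weights rational on the $h_i$. In each degree, only finitely many independent weight
vectors have $h^\circ$-eigenvalue above any given bound. These properties hold for
$W$ and for all the Fock modules below. Let $\Omega(M)$ be the space of vectors
killed by $\fa_{>0}$, and $M^+\subset\Omega(M)$ the space of those also killed by
$\fn$.

Let $x^s,y^s$ be bases of $\fa$ dual with respect to $\kappa$. The Sugawara
operators $\ell_j$ satisfy $[\ell_j,x_\nu]=-\nu x_{j+\nu}$, and
\begin{equation}\label{sug}
\ell_0=\cC+\cN,\qquad \cC=\frac12\sum_s y^s_0x^s_0,\qquad
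\cN=\sum_s\sum_{\nu>0}y^s_{-\nu}x^s_\nu .
\end{equation}

\medskip
{\bf Lemma 1} {\it There is a decomposition $M=\bigoplus_{j\ge0}M^j$ into sums of
generalized eigenspaces of $\ell_0$, such that $x_\nu M^j\subset M^{j-\nu}$,
\begin{equation}\label{split}
M^0=\Omega(M),\qquad \bigoplus_{j>0}M^j=\fa_{<0}M ,
\end{equation}
and the eigenvalues of $\cN$ on $M^j$ lie in $j+\mathbb Q\vartheta$.}

{\bf Proof}: We may assume that the zero modes of the centre of $\fa$ act by
scalars, and subtract their contribution from $\ell_0$ and $\cC$. These two
operators commute and preserve the finite-dimensional spaces of given degree and
weight. Every vector generates an $\fa$-module in the category $\mathcal O$, so
the eigenvalues of $\cC$ lie in $\mathbb Q\vartheta$.

On $\Omega(M)$ we have $\ell_0=\cC$. Any non-zero generalized eigenvector of $\ell_0$
is carried to a non-zero vector of $\Omega(M)$ by some product of positive modes. Its
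eigenvalue therefore lies in $j+\mathbb Q\vartheta$ for an integer $j\ge0$, which
is unique because $\vartheta$ is irrational. This defines $M^j$, and gives
$x_\nu M^j\subset M^{j-\nu}$ and $M^0=\Omega(M)$. Since $\ell_0=\cC$ also on
$M/\fa_{<0}M$, the $M^j$ with $j>0$ map to zero in this quotient. This proves
(\ref{split}). $\Box$

\medskip
Let $p$ be the projection on $M^0$. It commutes with module maps. We put
\[
\cV=\Omega(W),\qquad \cV^+=W^+ .
\]
The space $\cV$ is a sum of finite-dimensional $\fa$-modules, and $\cV^+$ consists
of their highest weight vectors. The operator $D=T-\ell_{-1}$ commutes with the
currents, and $Da=pTa$ for $a\in\cV$.

For finite-dimensional submodules $E_1,\dots,E_N$ of $\cV$, let
$E=E_1\otimes\cdots\otimes E_N$ and
\[
G(z)(a_1\otimes\cdots\otimes a_N)=p\,Y(a_1,z_1)\cdots Y(a_N,z_N)\vac .
\]
Such expressions are always read degree by degree. Each component is a rational
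function with poles only on the diagonals. Since $p$ kills $\fa_{<0}W$, we have the
Ward identity
\begin{equation}\label{ward}
p\,J^x(t)\prod_aY(v_a,w_a)\vac=\sum_a\sum_{\nu\ge0}
\frac{p\cdots Y(x_\nu v_a,w_a)\cdots\vac}{(t-w_a)^{\nu+1}} .
\end{equation}
Its regular part at $t=w_a$ gives the insertion of $x_{-1}v_a$.

Let $C=\sum x^s\otimes y^s$, and let $\Psi$ be an $E$-valued solution of the
Knizhnik--Zamolodchikov equations
\begin{equation}\label{KZ}
\frac{\partial\Psi}{\partial z_j}=-\sum_{l\ne j}\frac{C_{jl}}{z_j-z_l}\Psi .
\end{equation}
The product of the fields in the channel $\Psi$ is defined as
\begin{equation}\label{Z}
Z_\Psi(z)=G(z)\Psi(z).
\end{equation}
These are the coset blocks of Douglas and of Halpern and Obers [16], that is, the
products in $W$ with the contribution of the currents divided out. Indeed
$\ell_{-1}a=\sum y^s_{-1}x^s_0a$ for $a\in\cV$, so (\ref{ward}) and (\ref{KZ}) show
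that $\partial/\partial z_j$ acts on $Z_\Psi$ as $D$ acts on the $j$-th field. We
call $\cV$ with the products (\ref{Z}) the {\it quantum $V$-algebra}. The following
theorem justifies the name; compare the classical non-abelian parafermions of [17].

For two fields we have
\[
Z(a,z;a',w)=G(z,w)(z-w)^{-C}(a\otimes a').
\]
Let $\bar y^s$ be the basis of $\fa$ dual to $x^s$ with respect to $(\cdot|\cdot)$.
For $a\in\cV^{\rm cl}$ write $a(z)=e^{z\partial}a$.

\medskip
{\bf Theorem 1} {\it The projector $p$ preserves $W_R$. The module $\cV_R=pW_R$ is
free over $R$, $\cV_R/\hbar\cV_R=\cV^{\rm cl}$, and $D$ reduces to $\partial$. For
$a,a'\in\cV_R$, modulo $\hbar^2$, the product $Z(a,z;a',w)$ is the sum of a power
series in $z,w$ which reduces to $a(z)a'(w)$, and of $\hbar$ times
\begin{equation}\label{cl}
\sum_{j\ge0}\frac{\{a_{(j)}a'\}(w)}{(z-w)^{j+1}}
-\log(z-w)\sum_s(x^sa)(z)\,(\bar y^sa')(w).
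\end{equation}
Under the usual replacement of $(z-w)^{-1}$ by $\delta(z-w)$, and so of
$\log(z-w)$ by $\partial_z^{-1}\delta(z-w)$, this is the bracket of the classical
$V$-algebra.}

{\bf Proof}: Let $I$ be the sum of the spaces $\hbar x_{-\nu}W_R$, $x\in\fa$,
$\nu>0$. The modes $x_\nu$ with $\nu\ge0$ preserve $W_R$, and
$y^s=\hbar\bar y^s+O(\hbar^2)$. Hence $\cN W_R\subset I$.

In a given degree the non-zero eigenvalues of $\cN$ are among the numbers
$j+r\vartheta$, where $j\ge1$ and $r\in\mathbb Q$ run over finite sets. These sets
depend only on the $\fa$-module structure of $W$, and not on $\hbar$. For a large
integer $e$ we thus have
\[
p=\prod_{j,r}\Bigl(1-\frac{\cN}{j+r\vartheta}\Bigr)^e
\]
in this degree. The denominators are units of $R$, so $(1-p)W_R\subset I$. As
$pI=0$, we get $W_R=\cV_R\oplus I$. The reduction of $I$ is the differential ideal
of the currents, and $D=pT$. This proves the first assertions.

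To obtain (\ref{cl}), write $Y(a,z)Y(a',w)$ as its normally ordered part plus its
singular part, and use $(z-w)^{-C}=1-C\log(z-w)+O(\hbar^2)$. The first sum in
(\ref{cl}) is the unreduced bracket at $J=0$. The classical limits of $a$ and $a'$
are primary for the currents, so at $J=0$
\[
\{J^x(z),a(w)\}=(xa)(w)\delta(z-w),\qquad
\{J^x(z),J^y(w)\}=-(x|y)\partial_z\delta(z-w).
\]
Dirac's correction $-\{a,J\}\{J,J\}^{-1}\{J,a'\}$ is therefore
$-\partial_z^{-1}\delta(z-w)\cdot\sum_s(x^sa)(z)(\bar y^sa')(w)$. This is the second
term of (\ref{cl}). $\Box$

\medskip
We now introduce the free fields. The Wakimoto realization [18] embeds
$V^\tau(\fl)$ in an algebra $X$, the tensor product of the $\beta\gamma$-system of
the affine space $\exp\fn'$ and of bosonic currents $\pi^h$, $h\in\fh'$, of level
$\hbar^{-1}(\cdot|\cdot)$. To a polynomial vector field $v=\sum v^a\partial_a$ on
$\exp\fn'$ corresponds the field $\beta(v)=\sum\no{v^a(\gamma)\beta_a}$. The current
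of $x\in\fn'$ is $\beta(v_x)$, where $v_x$ generates left translations. The current
of $h\in\fh'$ is $\beta(v_h)+\pi^h$, where $v_h$ generates conjugations. All
coordinates have negative weight.

Choose an $\fh$-stable complement $\mathfrak r$ to $\fn$ in $\fn'$. The map
\[
\exp\fn\times\mathfrak r\to\exp\fn',\qquad (g,y)\mapsto g\exp y
\]
respects the grading by $h^\circ$ and has invertible differential at the origin. It
is therefore a polynomial isomorphism. We take as new coordinates the exponential
coordinates $\gamma^\alpha$ on $\exp\fn$, labelled by the positive roots of $\fa$,
and homogeneous linear coordinates on $\mathfrak r$.

By Wick's theorem, the relations
\[
\beta(v)(z)\,\beta(v')(w)\sim\frac{\beta([v,v'])(w)}{z-w},\qquad
\no{f\beta(v)}=\beta(fv)
\]
hold up to differential polynomials in the coordinates alone. Non-constant
monomials of this kind have negative weight. So the first relation is exact if
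$v$ and $v'$ have positive weight, and the second if $fv$ has non-negative weight. It
follows that the new coordinates and the fields of their partial derivatives form
$\beta\gamma$-systems which generate the old one. Thus
\[
X=B\otimes F,
\]
where $B$ is generated by the $\gamma^\alpha,\beta_\alpha$, and $F$ by the $\pi^h$
and the $\beta\gamma$-system of $\mathfrak r$. Moreover
\begin{equation}\label{JB}
J^{e_\alpha}=\sum_{\alpha'}\no{v_\alpha^{\alpha'}(\gamma)\beta_{\alpha'}}\in B,\qquad
J^h=-\sum_{\alpha>0}\alpha(h)\,\no{\gamma^\alpha\beta_\alpha}+b^h\quad(h\in\fh).
\end{equation}
We normalize the coordinates so that $v_\alpha^{\alpha'}(0)=\delta_\alpha^{\alpha'}$.
The current $b^h\in F$ is $\pi^h$ plus a combination of the number currents of the
pairs of $\mathfrak r$. Its level is
$\tau(h,h')+\sum_{\alpha>0}\alpha(h)\alpha(h')=\kappa(h,h')$.

Let $F^+$ be the space of vectors killed by the positive modes of the $b^h$. Then
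$F=F^+\oplus b_{<0}F$, and we denote by $q$ the projection on $F^+$. Let
\[
\ve:X\to F
\]
be the linear map that takes the coefficient of the vacuum of $B$. It discards all
normally ordered monomials that contain a $\gamma^\alpha$, a $\beta_\alpha$ or one of
their derivatives. By (\ref{JB}) it kills $\fn_{<0}X$.

\medskip
{\bf Theorem 2} {\it The map $\ve:X^+\to F^+$ is an isomorphism with inverse $p$,
and $\ve p=q$ on $F$. In particular $\ve$ embeds $\cV^+$ in $F^+$. The same
isomorphism holds for every Fock module $B\otimes F'$ over $X$ with rational
weights.}

{\bf Proof}: Let $\Lambda$ be the algebra of odd ghosts with
$\chi_\alpha(z)c^{\alpha'}(w)\sim\delta_\alpha^{\alpha'}/(z-w)$. The field
$\chi_\alpha$ has degree $1$ and weight $\alpha>0$, and $c^\alpha$ has degree $0$ and
weight $-\alpha$. Let $Q$ be the BRST differential of $\fn$ on $X\otimes\Lambda$. It
is the zero mode of
\[
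j_Q=\sum J^{e_\alpha}c^\alpha-\frac12\sum
N_{\alpha\alpha'}\,\no{\chi_{\alpha+\alpha'}c^\alpha c^{\alpha'}},\qquad
[e_\alpha,e_{\alpha'}]=N_{\alpha\alpha'}e_{\alpha+\alpha'} .
\]
It acts only on $B\otimes\Lambda$, and commutes with the currents
\[
\hat h=J^h+\sum_{\alpha>0}\alpha(h)\,\no{\chi_\alpha c^\alpha},
\]
which have level $\kappa$. We call a vector {\it $\hat h$-primary} if their
positive modes kill it.

The cohomology of $B\otimes\Lambda$ is spanned by the vacuum (cf.\ [14,18]). To see
this, grade by the number of $\gamma,c$ minus the number of $\beta,\chi$. The lowest
term of $Q$ is the Koszul differential $\gamma\mapsto c$, $\chi\mapsto\beta$, and
the subcomplexes of given degree and weight are finite-dimensional.

Extend $\ve$ by taking the coefficient of the vacuum of $B\otimes\Lambda$. Then
$\ve Q=0$, because vectors of ghost number $-1$ have positive degree. Hence every
cocycle $v$ satisfies
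\begin{equation}\label{hom}
v=\ve v+Qv'
\end{equation}
for some $v'$ of the same weight. Suppose that $v$ is $\hat h$-primary. Applying
$\ve\hat h_\nu$, $\nu>0$, to (\ref{hom}) shows that $\ve v\in F^+$. We can then
choose $v'$ to be $\hat h$-primary too, since the projection on such vectors
commutes with $Q$.

Extend $p$ to $X\otimes\Lambda$ by first taking the coefficient of the ghost
vacuum. In $Qv$, only the terms $(e_\alpha)_{-\nu}c^\alpha_\nu$ with $\nu>0$
contribute to this coefficient, because all other terms contain a ghost creation
operator. The ghost part of $\hat h_{-\nu}$ does not contribute either. So
\begin{equation}\label{pQ}
pQ=0,\qquad p\,\hat h_{-\nu}=0\quad(\nu>0).
\end{equation}
A vector $a\in X^+$ is an $\hat h$-primary cocycle. By (\ref{hom}) and (\ref{pQ}) we
get $\ve a\in F^+$ and $p\,\ve a=a$.

Conversely let $u\in F^+$ have weight $\lambda$. It is killed by $\fn_{\ge0}$ and
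$\fh_{>0}$, and so are its components $u^j$ in the decomposition of Lemma 1. Let
$K^j$ be the space of all vectors of weight $\lambda$ in $X^j$ with this property.
It is stable under $\ell_0$, and $\cC$ acts on it by a scalar. So $\cN$ preserves
$K^j$, and is invertible on it if $j>0$. But (\ref{sug}) shows that
$\cN K^j\subset\fn_{<0}X$. Hence $\ve u^j=0$ for $j>0$. Thus $pu=u^0\in X^+$ and
$\ve pu=\ve u=u$.

Finally, for $u\in F$ and $\nu>0$ the vector $\hat h_{-\nu}u$ is a cocycle, which
$\ve$ maps to $b^h_{-\nu}u$. So $p\,b^h_{-\nu}u=0$ by (\ref{hom}) and (\ref{pQ}),
and $\ve p=q$ on $F$. The argument applies without change to $B\otimes F'$. $\Box$

\medskip
The space $F^+$ consists of ordinary vertex operators. Bosonize each
$\beta\gamma$-pair of $F$ by two bosons as in [19], so that its number current
becomes linear in them. Then $F$ is embedded in a sum of Fock spaces of
$2\dim\mathfrak r+\dim\fh'$ bosons, among which the $b^h$ span a non-degenerate
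subspace. Its orthogonal complement consists of
\begin{equation}\label{d}
d=\dim\fl-\dim\fa
\end{equation}
free bosons. This is the number of free generators of $\cV^{\rm cl}$.

If $u\in F^+$ has weight $\mu$, then $Y(u,z)$ is the product of the exponential of
charge $\mu$ of the bosons $b$ and of a field $V[u](z)$ of the other $d$ bosons. The
latter is a finite sum of differential polynomials times exponentials. The momenta
occurring in $F$ have no component along the $\pi^h$, whereas every non-zero $b^h$ has
one. So a momentum is determined by its projection on the complement, and
$u\mapsto V[u](0)\vac$ is injective. We identify $F^+$ with its image. For
$u_a\in F^+$ of weights $\mu_a$, the product formula for exponentials gives
\begin{equation}\label{VV}
\prod_aV[u_a](w_a)\vac=\Phi\;q\prod_aY(u_a,w_a)\vac,\qquad
\Phi=\prod_{a<a'}(w_a-w_{a'})^{-\langle\mu_a,\mu_{a'}\rangle}.
\end{equation}

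We define the screening currents by
\begin{equation}\label{S}
S_i(t)=V[s_i](t),\qquad s_i=\ve(J^{f_i}).
\end{equation}
That $s_i\in F^+$ is part of Lemma 2 below.

The solutions of (\ref{KZ}) form an $\fa$-module isomorphic to $E$, and
$xZ_\Psi=Z_{x\Psi}$ for $x\in\fa$. So all the products (\ref{Z}) are obtained by
the action of $\fa$ from those in which the $E_j$ are irreducible and $\Psi$ takes
values in singular vectors, that is, vectors killed by $\fn$. For such $\Psi$ the
components of $Z_\Psi$ lie in $\cV^+$, on which $\ve$ is injective. The next theorem
therefore determines all products of the quantum $V$-algebra.

\medskip
{\bf Theorem 3} {\it Let $\hbar\notin\mathbb Q$. Let $E_j$ be generated by
$a_j\in\cV^+$ of weight $\lambda_j$, and let $\Psi$ be any solution of (\ref{KZ})
with values in the singular vectors of weight
$\mu=\sum\lambda_j-\alpha_{i_1}-\cdots-\alpha_{i_r}$. Then
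\begin{equation}\label{main}
\ve Z_\Psi(z)=\int_\Gamma S_{i_1}(t_1)\cdots S_{i_r}(t_r)\,
V[\ve a_1](z_1)\cdots V[\ve a_N](z_N)\vac\,dt_1\cdots dt_r
\end{equation}
for a twisted cycle $\Gamma$. The cycle depends only on $\Psi$ as a solution for the
abstract modules of highest weights $\lambda_j$, and not on the fields $a_j$.}

\medskip
Here the points $w_a$ of (\ref{VV}) are the $t_l$, with weights $-\alpha_{i_l}$,
and the $z_j$, with weights $\lambda_j$. A twisted cycle is an $r$-cycle in
\[
U_z=\{t\in\mathbb C^r:\ t_l\ne t_{l'},\ t_l\ne z_j\}
\]
with coefficients in the branches of $\Phi$, continued in $z$.

We need two lemmas. The first gives descent equations for the screening currents.
For an $\hat h$-primary vector $v$ of weight $\mu$ put
\[
\nabla v=Tv-\hat h^\mu_{-1}v,\qquad\mbox{where }\kappa(h^\mu,\cdot)=\mu .
\]
The vector $\nabla v$ is again $\hat h$-primary of weight $\mu$, and $\nabla$
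commutes with $Q$. We write $\gamma^i,c^i,\chi_i$ for the fields labelled by
$\alpha_i$, and put $\kappa_i=\kappa(e_i,f_i)$, so that $h^{\alpha_i}=h_i/\kappa_i$.

\medskip
{\bf Lemma 2} {\it We have $s_i\in F^+$. There are $\hat h$-primary vectors
$\tilde f_i$ and $g_i$ of weight $-\alpha_i$ such that
$\tilde f_i-J^{f_i}\in\Lambda$ and}
\begin{equation}\label{desc}
Q\tilde f_i=\kappa_i\nabla c^i,\qquad
\tilde f_i=s_i+\kappa_i\nabla\gamma^i+Qg_i .
\end{equation}

{\bf Proof}: Let $\fu\subset\fn$ be spanned by the $e_\alpha$ with
$\alpha\ne\alpha_i$. It is stable under $\fh+\mathbb Ce_i+\mathbb Cf_i$. For $x$ in
this algebra write $[x,e_\alpha]=\sum x_\alpha^{\alpha'}e_{\alpha'}$ in $\fu$, and put
\[
\tilde x=J^x+\sum_{\alpha,\alpha'\ne\alpha_i}x_\alpha^{\alpha'}\,
\no{\chi_{\alpha'}c^\alpha}.
\]
These are affine currents. Since $\hat h_i=\tilde h_i+2\,\no{\chi_ic^i}$ has level
$2\kappa_i$, their level on the pair $(e_i,f_i)$ is $\kappa_i-2$. The vector
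$\tilde f_i$ is $\hat h$-primary, because $\hat h_1\tilde f_i$ is a multiple of the
vacuum and has non-zero weight.

As $\alpha_i$ is not a sum of two positive roots, $j_Q=j_{\fu}+c^i\tilde e_i$, where
$j_{\fu}$ is the BRST current of $\fu$. By invariance $\tilde x_0j_{\fu}=0$. The
vector $\tilde x_1j_{\fu}$ is a combination of the $c^\alpha$ with
$\alpha\ne\alpha_i$, and it has weight $0$ or $\pm\alpha_i$ if $x$ is a weight vector.
So it vanishes too, and $j_{\fu}$ commutes with $\tilde f_i$. Hence
\[
Q\tilde f_i=(c^i\tilde e_i)_{(0)}\tilde f_i=c^i\tilde h_i+(\kappa_i-2)Tc^i .
\]
On the other hand $(\no{\chi_ic^i})_{-1}c^i=-Tc^i$, so that
\[
\kappa_i\nabla c^i=\kappa_iTc^i+(\hat h_i)_{-1}c^i=c^i\tilde h_i+(\kappa_i-2)Tc^i .
\]
This is the first equation.

By (\ref{JB}) and a count of weights, $Q\gamma^i=c^i$. Therefore
$\tilde f_i-\kappa_i\nabla\gamma^i$ is an $\hat h$-primary cocycle. The map $\ve$
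kills $\nabla\gamma^i$ and the ghost part of $\tilde f_i$, whose factors in
$B\otimes\Lambda$ have non-zero weight. So $\ve$ sends this cocycle to $s_i$, and
(\ref{hom}) gives the remaining assertions. $\Box$

\medskip
The second lemma supplies the cycles. Consider the $E$-valued function
\[
\omega(t,z)=\sum\ \bigotimes_{j=1}^N
\frac{f_{i_{l_1}}f_{i_{l_2}}\cdots f_{i_{l_s}}a_j}
{(t_{l_1}-t_{l_2})(t_{l_2}-t_{l_3})\cdots(t_{l_s}-z_j)} .
\]
The sum is over all distributions of $1,\dots,r$ into $N$ ordered lists, possibly
empty, and $(l_1,\dots,l_s)$ is the $j$-th list. This is the correlator of the
currents $J^{f_{i_l}}(t_l)$ with the highest weight vectors $a_j$ [20]. That is,
repeated use of (\ref{ward}) gives
\begin{equation}\label{om}
p\prod_lJ^{f_{i_l}}(t_l)\prod_jY(a_j,z_j)\vac=G(z)\,\omega(t,z).
\end{equation}
Schechtman and Varchenko [21] proved that, for every twisted cycle $\Gamma$,
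\begin{equation}\label{SV}
\Psi_\Gamma(z)=\int_\Gamma\Phi\,\omega\,dt_1\cdots dt_r
\end{equation}
is a solution of (\ref{KZ}) with values in the singular vectors of weight $\mu$.

\medskip
{\bf Lemma 3} {\it Every such solution is of the form (\ref{SV}).}

\medskip
The proof adapts to singular vectors of any weight the square integrability argument
used for invariants by Belkale, Brosnan and Mukhopadhyay [22], following Ramadas
and Belkale.

{\bf Proof}: The case $r=0$ is trivial. Let $r>0$, fix $z$, and suppose that the
$\Psi_\Gamma(z)$ do not span the singular vectors. By complete reducibility there is
then a non-zero functional $\xi$ on the weight space $E_\mu$ which kills
$(\fn_-E)_\mu$ and all the $\Psi_\Gamma(z)$.

The form $\eta=\xi(\omega)\,dt_1\cdots dt_r$ belongs to the algebra generated by the
$d\log(t_l-t_{l'})$ and $d\log(t_l-z_j)$. It is not zero, since the iterated
residues of $\omega$ span $E_\mu$. Its twisted cohomology class is zero by the choice
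of $\xi$.

Compactify $U_z$ by blowing up, in $(\mathbb P^1)^r$, the loci where a cluster of
the $t_l$ coincide with each other, with some $z_j$, or with $\infty$. The boundary
has normal crossings, and $\eta$ has at most simple poles on it. Up to a factor
independent of $t$ we have $\Phi=\Phi_0^\vartheta$, where $\Phi_0$ is defined with the
form $(\cdot,\cdot)$ dual to the Killing form of $[\fa,\fa]$. The orders of $\Phi$
along the boundary lie in $\mathbb Q\vartheta$, so none of them is a positive integer.
Under this condition the algebra of logarithmic forms above, with differential
$d\log\Phi\wedge$, computes the twisted cohomology [23]. Hence
$\eta=d\log\Phi_0\wedge\eta'$ for a closed form $\eta'$ in that algebra, and
\begin{equation}\label{ex}
\Phi_0^\delta\,\eta=\delta^{-1}d(\Phi_0^\delta\,\eta')
\qquad\mbox{for every }\delta\ne0 .
\end{equation}

We claim that $\Phi_0$ has positive order on each boundary divisor on which $\eta$
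has a pole. Consider a cluster of $s$ variables whose simple roots add up to
$\alpha$, and let $\rho$ be half the sum of the positive roots. We use the operator
product expansion of the currents in $\omega$.

(i) The cluster collides away from the $z_j$ and $\infty$, with $s\ge2$. A pole can
come only from the term of the expansion which is a single current, of weight
$-\alpha$. So $\alpha$ is a non-simple root, and the order of $\Phi_0$ is
$(\alpha,\rho)-\frac12(\alpha,\alpha)>0$.

(ii) The cluster tends to $z_j$. A pole can come only from the term in which the
currents act on $a_j$ by zero modes. So $\lambda_j-\alpha$ is a weight of $E_j$, and
the order of $\Phi_0$ is
\[
(\alpha,\lambda_j+\rho)-\tfrac12(\alpha,\alpha)
=\tfrac12\bigl(|\lambda_j+\rho|^2-|\lambda_j-\alpha+\rho|^2\bigr)>0 .
\]

(iii) The cluster tends to $\infty$. The leading term of $\omega$ is homogeneous of
degree $-s$ in the cluster, and in it the currents act through the diagonal action
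of $\fn_-$ on $E$. The functional $\xi$ kills this term, so there is no pole.

This proves the claim. For small rational $\delta>0$ the form $\Phi_0^\delta\eta$ is
therefore square integrable. It is single-valued on a finite cover of $U_z$, so it
extends holomorphically to a smooth projective compactification of that cover. A
non-zero holomorphic form on such a variety is not exact on any dense Zariski open
subset [24, 3.2.13--14]. This contradicts (\ref{ex}). $\Box$

\medskip
{\bf Proof of Theorem 3}: By Lemma 3 we may write $\Psi=\Psi_\Gamma$. For
$\hat h$-primary vectors $v_a\in X\otimes\Lambda$ of weights $\mu_a$ put
\[
\cor{v_1,v_2,\dots}=\Phi\;p\prod_aY(v_a,w_a)\vac .
\]
These functions obey two rules:
\begin{equation}\label{rules}
\sum_a\pm\cor{\dots,Qv_a,\dots}=0,\qquad
\cor{\dots,\nabla v_a,\dots}=\frac{\partial}{\partial w_a}\cor{\dots,v_a,\dots}.
\end{equation}
The first holds because $Q$ is an odd derivation and $pQ=0$. For the second, note
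that by (\ref{pQ}) the Ward identity (\ref{ward}) holds for the currents $\hat h$.
Inserting $\hat h^{\mu_a}_{-1}$ at $w_a$ thus multiplies the function by
\[
\sum_{a'\ne a}\frac{\langle\mu_a,\mu_{a'}\rangle}{w_a-w_{a'}}
=-\frac{\partial\log\Phi}{\partial w_a},
\]
and inserting $T$ differentiates the factor after $\Phi$.

Place $\tilde f_{i_l}$ at $t_l$ and $a_j$ at $z_j$. A non-empty product of the ghost
parts of the $\tilde f_{i_l}$ has non-zero weight, and so has no vacuum component.
By (\ref{om}),
\begin{equation}\label{start}
\cor{\tilde f_{i_1},\dots,\tilde f_{i_r},a_1,\dots,a_N}=\Phi\,G(z)\,\omega(t,z).
\end{equation}

Call a function {\it exact} if it is a sum of terms $\partial(\Phi A_l)/\partial t_l$,
where the $A_l$ are rational and regular on $U_z$. Consider a correlator with
$\tilde f_{i_l}$ or $s_{i_l}$ at each $t_l$, and $a_j$ or $\ve a_j$ at each $z_j$.
Replace one entry by $Qv$, where $v$ is $\hat h$-primary of the same weight. The
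first rule moves $Q$ to the other entries. There it gives zero, except on an entry
$\tilde f_i$, where it gives $\kappa_i\nabla c^i$. Such an entry sits at one of the
$t_l$, so the result is exact by the second rule. The result of replacing the entry at
$t_l$ by $\nabla\gamma^{i_l}$ is exact for the same reason.

By (\ref{desc}) and (\ref{hom}) we can therefore replace the $\tilde f_{i_l}$ by the
$s_{i_l}$, and the $a_j$ by the $\ve a_j$, one at a time, changing (\ref{start}) only
by exact functions. These integrate to zero over $\Gamma$, and so
\[
Z_\Psi(z)=\int_\Gamma\cor{s_{i_1},\dots,s_{i_r},\ve a_1,\dots,\ve a_N}\,
dt_1\cdots dt_r .
\]
All entries now lie in $F^+$. Apply $\ve$, and use $\ve p=q$ and (\ref{VV}). This
gives (\ref{main}). $\Box$

\medskip
We next determine which vertex operators occur when $W$ is a $W$-algebra. Genra [8]
proved that, for transcendental $\hbar$, $W$ is the common kernel in $X$ of operators
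$(\zeta_\alpha)_{(0)}:X\to X_\alpha$. Here $\alpha$ runs over the simple roots of
$\mathfrak g$, and $X_\alpha$ is the Fock module generated by a vector
$|{-\alpha}\rangle$ of weight $-\alpha$. If $\alpha$ is a root of $\fl$, then
$\zeta_\alpha=\beta(v)_{-1}|{-\alpha}\rangle$ for a vector field $v$ of weight
$\alpha$. Otherwise $\zeta_\alpha$ is a polynomial in the coordinates times
$|{-\alpha}\rangle$.

\medskip
{\bf Theorem 4} {\it Let $\hbar$ be transcendental. For the quantum $V_{(m,n)}$- and
$V^\sigma_{(2k,n)}$-algebras, the fields of the $\ve\zeta_\alpha$ are vertex
operators of the $d$ free bosons, and}
\begin{equation}\label{ker}
\ve(\cV^+)=\{u\in F^+:\ (\ve\zeta_\alpha)_{(0)}u=0\ \mbox{ for all }\alpha\}.
\end{equation}

{\bf Proof}: Let $\zeta=\zeta_\alpha$ and $x\in\fh+\fn$. By degree, $x_\nu\zeta=0$
for $\nu\ge2$, and also for $\nu=1$ if $\alpha$ is not a root of $\fl$. If $\alpha$
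is a root of $\fl$, then $x_1\zeta$ has non-negative weight. It lies in the lowest
degree of $X_\alpha$, where all weights are negative, so it vanishes again. By
skew-symmetry the equation $\zeta_{(0)}J^x=0$ now gives $x_0\zeta=0$. Thus $\zeta$ is
an $\hat h$-primary cocycle of weight $0$, and the field of $\ve\zeta$ does not
involve the bosons $b$.

Let $a\in X^+$. Then $\zeta_{(0)}a\in X_\alpha^+$, since $\zeta_{(0)}$ commutes with
the currents. Both $\zeta$ and $a$ are cocycles and $Q$ is a derivation, so
(\ref{hom}) gives
\[
\ve(\zeta_{(0)}a)=(\ve\zeta)_{(0)}\,\ve a .
\]
By Theorem 2 for $X_\alpha$, this vanishes if and only if $\zeta_{(0)}a=0$. As
$\cV^+=W\cap X^+$ and $\ve(X^+)=F^+$, we obtain (\ref{ker}). $\Box$

\medskip
The part of $\cV^+$ of weight zero is the commutant of the currents in $W$. So
(\ref{ker}) includes a description of this coset vertex algebra by screening
charges.

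Let us now write out the case $V_{(m,n)}$, where $d=(m-1)n^2$. Put
$P_j^x=\tr(P_jx)$. Take for $\mathfrak r$ the sum of the copies of $\fn$ with
$j\ge2$, so that a point of $\exp\fn'$ is $(g,g\exp y_2,\dots,g\exp y_m)$. Then $F$
consists of the $n$ bosons $\pi_1$ and of $m-1$ Wakimoto systems for $gl_n$, with
coordinates $y_j$. Denote their currents by $\bar P_2,\dots,\bar P_m$, and define a
triangular matrix $\bar P_1$ by
\[
\bar P_1^x=-\sum_{j\ge2}\bar P_j^x\quad(x\in\fn),\qquad
\bar P_1^x=\pi_1^x\quad(x\in\fh),\qquad \bar P_1^x=0\quad(x\in\fn_-).
\]
Let $w$ be a normally ordered polynomial in $P_2,\dots,P_m$ and their derivatives. It
does not involve the $\beta_\alpha$, and on such vectors $\ve$ is the homomorphism
$\gamma^\alpha\mapsto0$. So $\ve w$ is the same polynomial in the $\bar P_j$. Moreover
\[
\ve\bigl((P_1^x)_{-1}w\bigr)=(\bar P_1^x)_{-1}\ve w .
\]
For $x\in\fn$ this holds because $\ve$ kills $x_{-1}w$. For the other $x$ it holds
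because every term of $P_1^x$, except $\pi_1^x$, contains a $\gamma^\alpha$ or its
derivative.

With $\varkappa=\hbar^{-1}-n$, the algebra $W$ is generated by the coefficients of
$(\varkappa\partial+P_1)\cdots(\varkappa\partial+P_m)=\sum U_j(\varkappa\partial)^j$
[7]. Hence
\begin{equation}\label{expl}
\sum_j\ve(U_j)(\varkappa\partial)^j=
\no{(\varkappa\partial+\bar P_1)\cdots(\varkappa\partial+\bar P_m)},\qquad
s_i=\sum_{j\ge2}\bar P_j^{f_i},
\end{equation}
with the normal ordering nested from the right.

A mode $x_\nu$ acts on each factor $\varkappa\partial+P_j(z)$, and so on the product,
by commutation with $z^\nu(x+\varkappa^{-1}\tr x)$. The modes with $\nu\ge0$
therefore preserve the span of the entries of the $U_j$. For $n\ge2$ the corner entry
$u_j=\tr(U_jE_{1n})$, where $E_{1n}$ is a matrix unit, has the highest weight in this
span, so it is a cocycle. By (\ref{hom}), (\ref{pQ}) and Theorem 2,
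\[
\ve(pu_j)=q\,\ve(u_j).
\]
Thus the vertex operators of the generators $pu_j$ are read off from the corner entry
of (\ref{expl}) by dropping the bosons $b$. There are $n-1$ screening currents. For
$m=2$ each of them is a parafermion times an exponential, as in [10,12].

For $V^\sigma_{(2k,n)}$ formula (\ref{d}) gives
\[
d=kn^2-\tfrac12n(n-1)\quad(\sigma^T=\sigma),\qquad
d=kn^2-\tfrac12n(n+1)\quad(\sigma^T=-\sigma).
\]
In the case treated in [3], $n=2$ and $\sigma$ is symmetric. Then $\fn=0$ and
$\cV^+=\cV$, so (\ref{main}) contains no integrals, and all fields are vertex operators
of $4k-1$ bosons. This is the number of independent coefficients of $L$, whereas $k$
copies of Bilal's example have $3k$ generators.

Finally let $L$, or $L_1$ in (\ref{Lsym}), be a $\Psi$DO
$\prod(\partial+P_j)^{\pm1}$ of non-zero order. Take $W=V^\tau(\fl)$, with the
exponents as the signs in $(\cdot|\cdot)$. By the decomposition theorems of [3], the
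coefficients of $L$ satisfy in $\cV^{\rm cl}$ the brackets of the $V$-algebra of the
$\Psi$DO. By Theorem 1 they lift to $\cV$, and Theorem 3 gives the products of the
lifts in terms of free fields, for every $n$. In this case we have quantized the
algebra of the constrained $P_j$, and we do not claim that the lifts close among
themselves.

In conclusion, the quantum $V_{(m,n)}$- and $V^\sigma_{(2k,n)}$-algebras have faithful
free field realizations for all orders and sizes, with one boson for each generator.
As Bilal expected, screening integrals account for the non-abelian part of the
non-locality. Our proofs use the irrationality of $\hbar$ in Lemmas 1 and 3, and the
rational values remain to be studied.

\end{document}
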